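\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\la{\langle}
\def\ra{\rangle}
\def\RM{\mathbb{R}}
\def\SM{\mathbb{S}}
\def\id{\mathrm{id}}
\def\tr{\mathrm{tr}}
\def\scal{\mathrm{scal}}
\def\Ric{\mathrm{Ric}}
\def\vol{\mathrm{vol}}
\def\cof{\mathrm{cof}\,}
\def\dive{\mathrm{div}}
\def\cs{\mathrm{cs}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}
\theoremstyle{definition}
\newtheorem{ere}[epr]{Remark}
\newtheorem{exe}[epr]{Example}

\title[Compactness of generalized Killing spinors]{Compactness and rigidity of generalized Killing spinors in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a closed $3$-manifold of positive scalar curvature, the unit generalized Killing spinors in a given homotopy class and with bounded total mean curvature form a compact set. The bound is automatic if $\Ric>\frac15\scal\, g$. On the round sphere we obtain a sharp integral inequality in terms of a degree, whose equality cases are exactly the four families of Moroianu and Semmelmann, and which characterizes Killing spinors topologically. As a consequence, the Lagrangian graphs of given degree in the nearly K\"ahler $S^3\times S^3$ form a compact space with finitely many connected components.
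\end{abstract}

\maketitle

\section{Introduction}

This article is about the space of all {\it generalized Killing spinors} on a closed $3$-manifold $(M,g)$, and in particular on the round sphere $\SM^3$. These are the non-zero solutions of
\be\label{def}
\nabla_X\Psi=A(X)\cdot\Psi\qquad\forall X\in \mathrm{T}M,
\ee
where $A$ is a field of symmetric endomorphisms \cite{bgm}. They describe hypersurfaces of hyperk\"ahler $4$-manifolds, with $2A$ playing the role of the second fundamental form \cite{amm}. Their length is constant, and we normalize it to $1$.

Moroianu and Semmelmann \cite{ms} identified these spinors with the orthonormal frames of divergence-free vector fields, whose existence is the subject of a question of Bryant (\cite{br}, see also \cite{lin}). On $\SM^3$ they further identified them with the Lagrangian graphs in the nearly K\"ahler manifold $S^3\times S^3$; Ueno \cite{ue} recently extended this correspondence to other metrics. They exhibited four families on $\SM^3$: the Killing spinors, for which $2A=\pm\id$, and two families for which $\pm2A$ has eigenvalues $3,3,-1$.

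The classification on $\SM^3$ has remained open (cf.\ \cite{im}). The four families are known to contain every solution which has at most two eigenvalues \cite{ms2}, constant scalar product with a Killing spinor \cite{ms}, or constant eigenvalues \cite{fm}. Flamencourt and S.~Moroianu \cite{fm} also showed that in positive scalar curvature the linearized equation has finite-dimensional kernel. Each of these results is either infinitesimal or assumes a special form of the solution. Here we prove a priori estimates for arbitrary solutions.

Our main result (Theorem \ref{main}) states that if $\scal>0$, the generalized Killing spinors in a fixed homotopy class with bounded $\int_M|\tr A|$ form a compact set in the $C^\infty$ topology. If $\Ric>\frac15\scal\, g$, for instance if the sectional curvature is positive and strictly $\frac13$-pinched, the homotopy class itself controls this integral. Each homotopy class then contains only finitely many connected families of solutions (Corollary \ref{finite}). This is a counterpart of the Choi--Schoen compactness theorem for minimal surfaces of fixed genus \cite{cs}. Compactness fails on flat tori, and it fails on $\SM^2\times\SM^1$ if the integral bound is dropped.

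On $\SM^3$ the role of the genus is played by an integer $m$, determined by the homotopy class of $\Psi$ and the sign of $\tr A$. We prove a sharp integral inequality involving $m$, in which equality holds precisely for the four families above (Theorem \ref{sphere}). It implies that $m\ge0$, and that $m=0$ only for Killing spinors. For Lagrangian graphs we deduce two-sided volume bounds, finiteness of the number of components in each degree, and discreteness of the set of volumes (Corollary \ref{lag}). We do not obtain a full classification. In particular, we do not know whether the two non-Killing families are the only solutions with $m=1$.

The proofs exploit an analogy with the equation $\sigma_2(\nabla^2u)=1$ in $\RR^3$. From Warren and Yuan \cite{wy} we borrow the idea of combining a Jacobi inequality with the Sobolev inequality on a graph. Our Jacobi inequality is modelled on the one for $\log\Delta u$ due to Qiu \cite{q} and Shankar--Yuan \cite{sy}, and is derived as in Cheng--Yau \cite{cy}. The new difficulty is that a frame has no potential $u$ and takes its values in a compact group. It could therefore make full turns across a thin layer, or cover the whole group inside a small ball. The first degeneration is excluded in Section \ref{sloc} and the second in Section \ref{scomp}.

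\section{Divergence-free frames and the Codazzi equation}

Throughout, $(M,g)$ is a closed connected spin $3$-manifold with $s:=\frac12\scal>0$. The letters $c,C$ denote positive constants which depend only on $g$ and on the bounds assumed in the statement being proved. We identify vectors and $1$-forms, write $\Delta=\dive\nabla$, and omit the Riemannian measure in integrals.

We let Clifford multiplication be modelled on left multiplication of quaternions. A unit spinor $\Psi$ determines, and is determined up to sign by, the oriented orthonormal frame $\xi=(\xi_1,\xi_2,\xi_3)$ with $\xi_1\cdot\Psi=\Psi i$, $\xi_2\cdot\Psi=\Psi j$, $\xi_3\cdot\Psi=\Psi k$. Equation \eqref{def} becomes
\be\label{frame}
\nabla_X\xi_a=BX\times\xi_a,\qquad B:=2A,
\ee
and the symmetry of $B$ means that all $\xi_a$ are divergence-free \cite[Lemma 2.1]{ms}. We assume this from now on.

Let $E:=s\,\id-\Ric$, so that $R(X,Y)Z=-E(X\times Y)\times Z$ and $\tr E=s$. Define $\cof B$ by $BX\times BY=(\cof B)(X\times Y)$. Differentiating \eqref{frame} gives, in an oriented orthonormal basis and with summation over repeated indices,
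\be\label{cod}
\nabla_iB_{jk}-\nabla_jB_{ik}=\e_{ijl}W_{lk},\qquad W:=\cof B-E.
\ee
Put $H:=\tr B$ and $T:=H\,\id-B$. The cyclic sum and the trace of \eqref{cod} yield
\be\label{gauss}
\tr W=0,\quad\hbox{i.e.}\quad \sigma_2(B):=\tfrac12(H^2-|B|^2)=s,\qquad\hbox{and}\qquad \dive T=0.
\ee
Since $W_{lk}=\e_{ijl}\nabla_iB_{jk}$, the Ricci identity shows that $\dive W$ is a contraction of the curvature tensor with $B$.

By \eqref{gauss}, $H^2\ge3s>0$. Reversing the orientation and replacing $\xi$ by $-\xi$ changes $B$ into $-B$, so {\it we assume $H>0$ unless stated otherwise}. Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of $B$, and let $t_i:=H-\lambda_i$ be those of $T$. We set
$$V:=\det T=sH-\det B,\qquad \Delta_T\f:=\dive(T\nabla\f),\qquad|d\f|_T^2:=\la T\nabla\f,\nabla\f\ra,$$
and we let $\mu$ and $\nu$ be the measures with densities $H$ and $V$. Finally, $\beta_a:=B\xi_a$ are the Levi-Civita connection forms in the frame $\xi$.

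\begin{elem}\label{alg}
We have $0<t_i<\frac43H$ and $T(s\,\id+B^2)=V\id$. Moreover
\begin{gather*}
H\le CV,\qquad |\cof B|^2\le2HV,\qquad|\lambda_3|\le\lambda_2\le(4V)^{1/3},\\
|d\f|^2\le CH|d\f|_T^2,\qquad|d\f\wedge\beta_a|^2\le2H|d\f|^2_T .
\end{gather*}
\end{elem}
\begin{proof}
The relations $\sum t_l=2H$ and $\sum t_l^2=2H^2-2s$ give $t_i^2+\frac12(2H-t_i)^2<2H^2$, which is the first claim. The second is the Cayley--Hamilton theorem. It implies $2H=\sum t_l\le3V/s$, and then $T^{-1}\le CH^2/V\le CH$. Next, $|\cof B|^2=s^2-2H\det B=s^2-2sH^2+2HV$. From $t_1>0$ we get $|\lambda_3|\le\lambda_2\le H/\sqrt2$, so $V\ge t_2\lambda_2^2\ge\frac14H\lambda_2^2\ge\frac14\lambda_2^3$. Finally $\sum_a|d\f\wedge\beta_a|^2=|B|^2|d\f|^2-|B\nabla\f|^2$, and $H^2\id-B^2=T(H\id+B)\le2HT$.
\end{proof}

\begin{elem}\label{lcs}
The number $\cs:=\int_M(\det B+\la B,E\ra)$ depends only on the homotopy class of $\xi$, and $\nu(M)\le C\mu(M)+|\cs|$.
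\end{elem}
\begin{proof}
Equations \eqref{frame} and \eqref{cod} give
\be\label{dbeta}
d\beta_a=-\ast(\cof B+E)\xi_a .
\ee
Hence $\sum_a\beta_a\wedge d\beta_a+2\beta_1\wedge\beta_2\wedge\beta_3$ integrates to $-\cs$. This form is the pull-back by $\xi$ of the Chern--Simons form of the frame bundle, which is closed in dimension $3$. The inequality follows from $V=sH-\det B$ and $|B|\le H$.
\end{proof}

\begin{elem}\label{lsob}
There is $\e_0>0$, depending only on $g$, such that every Lipschitz function $\f$ with $\nu\{\f\neq0\}\le\e_0$ satisfies
\be\label{sob}
\Big(\int_M\f^6d\nu\Big)^{1/3}\le C\int_M|d\f|_T^2 .
\ee
\end{elem}
\begin{proof}
Give the oriented orthonormal frame bundle $P$ the metric which is the sum of $sg$ and of the squares of the three connection forms. Fix an isometric embedding $\iota$ of $P$ into a Euclidean space. The section $\xi$ induces the metric $s\,\id+B^2$ on $M$. By Lemma \ref{alg}, this metric has volume measure $\nu$, Dirichlet integral $\int|d\f|_T^2$ and Laplacian $V^{-1}\Delta_T$.

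For $F\in C^\infty(P)$ we can write $\nabla(F\circ\xi)=F'(\xi)+BF''(\xi)$ with smooth fibre-preserving maps $F',F'':P\to\mathrm TM$. Since $\dive T=0$ and $TB=s\,\id-E-W$, it follows that
\be\label{sys}
T_{ij}\nabla_i\nabla_j(\iota\circ\xi)=\Delta_T(\iota\circ\xi)=\mathcal R(\xi,B),
\ee
where $\mathcal R$ is a smooth function with $|\mathcal R|\le C(H+\sum t_i(1+|\lambda_i|)^2)\le CV$. Thus the immersion $\iota\circ\xi$ has uniformly bounded mean curvature. The Michael--Simon inequality \cite{mis} gives $\|\f\|_{3/2}\le C(\|d\f\|_1+\|\f\|_1)$ for the induced metric. If $\e_0$ is small, H\"older's inequality absorbs the last term. Applying the result to $\f^4$ yields \eqref{sob}.
\end{proof}

\section{A differential inequality for the trace}

Set $b:=\log H$. At a given point, let $(e_i)$ be an oriented orthonormal eigenbasis of $B$, and let $K_{ij}$ be the sectional curvature of $e_i\wedge e_j$.

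\begin{epr}\label{jac}
We have
\be\label{jgen}
\Delta_Tb\ge\tfrac15|db|_T^2+\tfrac23\det B+\frac1H\sum_{i<j}K_{ij}(\lambda_i-\lambda_j)^2-C(1+\lambda_2),
\ee
and in particular $\Delta_Tb\ge\frac15|db|_T^2-CV$. On $\SM^3$,
\be\label{jsph}
\Delta_Tb\ge\tfrac13|db|_T^2+\tfrac23\det B+2H-\frac{20}H.
\ee
If $H$ is constant and equality holds everywhere in \eqref{jsph}, then $B$ has constant eigenvalues.
\end{epr}
\begin{proof}
By \eqref{cod}, \eqref{gauss} and the Ricci identity,
$$\la B,\Delta B\ra=\la B,\nabla^2H\ra+\sum_{i<j}K_{ij}(\lambda_i-\lambda_j)^2+\e_{ijl}B_{jk}\nabla_iW_{lk}.$$
The last term equals $\nabla_i(\e_{ijl}B_{jk}W_{lk})-|W|^2$. Since $B\,\cof B$ is symmetric, we may replace $W$ by $-E$ inside the bracket. Taking the Laplacian of $|B|^2=H^2-2s$, we obtain
\be\label{sim}
\Delta_TH=|\nabla B|^2-|dH|^2-|W|^2+\sum_{i<j}K_{ij}(\lambda_i-\lambda_j)^2+\rho,
\ee
where $\rho:=\Delta s-\la W,E\ra-\e_{ijl}B_{jk}\nabla_iE_{lk}$. This remainder vanishes on $\SM^3$, and in general $|\rho|\le C(H+|\cof B|)\le CH(1+\lambda_2)$.

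In the eigenbasis (without summation convention),
$$|\nabla B|^2=2\big((\nabla_1B_{23})^2+(\nabla_2B_{31})^2+(\nabla_3B_{12})^2\big)+Q_1+Q_2+Q_3,$$
$$Q_i:=\sum_l(\nabla_iB_{ll})^2+2\sum_{j\ne i}(\nabla_jB_{ij})^2.$$
By \eqref{cod}, the cyclic differences of $\nabla_1B_{23},\nabla_2B_{31},\nabla_3B_{12}$ are the diagonal entries of $W$. The first term is therefore at least $\frac23\sum W_{ll}^2$. The off-diagonal entries of $W$ are those of $-E$, so they are bounded, and they vanish on $\SM^3$.

To estimate $Q_i$, fix $i$ and put $p_l:=\nabla_iB_{ll}$ and $t:=t_i/H\in(0,\frac43)$. Then $\sum p_l=e_i(H)$ and, by \eqref{gauss}, $\sum t_lp_l=e_i(s)$. For $j\neq i$, the difference $\nabla_jB_{ij}-p_j$ is, up to sign, an off-diagonal entry of $W$. Let $\kappa\in[1,2]$ and $\tau:=(2+\kappa t)/(2+\kappa t^2)$. Apply the Cauchy--Schwarz inequality to $\sum(1-\tau t_l/H)p_l$, and use $\sum t_l=2H$ and $\sum t_l^2\le2H^2$. This gives
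\be\label{csch}
\Big(e_i(H)-\frac{\tau e_i(s)}H\Big)^2\le\theta_\kappa(t)\Big(p_i^2+(1+\kappa)\sum_{j\ne i}p_j^2\Big),
\ee
where
$$\theta_\kappa(t):=1-\frac{\kappa t\,(4+(\kappa-2)t)}{(1+\kappa)(2+\kappa t^2)}.$$
For $\kappa=2$ we have $\theta_2\geq\frac13$ and
$$\big(1+\tfrac43t\big)\theta_2(t)-1=\frac{4t^2(t-\frac43)}{3(1+t^2)}\le0 .$$

On $\SM^3$ we take $\kappa=2$ and obtain $Q_i\ge(1+\frac43t)e_i(H)^2$. There $s=3$, $|W|^2=6-2H\det B$, and the curvature term in \eqref{sim} equals $2H^2-18$. Hence
$$\Delta_TH\ge\tfrac43H^{-1}|dH|_T^2+\tfrac23H\det B+2H^2-20,$$
which is \eqref{jsph}. If $dH=0$ and equality holds, then all $Q_i$ vanish. Thus $\tr B^3$ is constant too, and so are the eigenvalues.

In general, $((1+\frac54t)\theta_\kappa(t)-1)/t$ is continuous in $(\kappa,t)$ and strictly negative on $\{2\}\times[0,\frac43]$. We can thus fix $\kappa<2$ such that $(1+\frac54t)\theta_\kappa(t)\le1$ on $[0,\frac43]$. Since $Q_i\ge p_i^2+(1+\kappa)\sum_{j\neq i}p_j^2-C$, \eqref{csch} and Young's inequality give
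$$Q_i\ge\big(1+\tfrac65t\big)e_i(H)^2-C-\frac C{tH^2}.$$
The last term is bounded, because $t_i^{-1}\le CH$. Moreover $|W|^2=-2H\det B+O(H(1+\lambda_2))$. Substituting in \eqref{sim} and dividing by $H$ proves \eqref{jgen}. Its weaker form follows from Lemma \ref{alg}.
\end{proof}

\begin{ecor}\label{pinch}
If $\Ric>\frac15\scal\,g$, then $\mu(M)$ is bounded in each homotopy class.
\end{ecor}
\begin{proof}
Since $|\lambda_3|\le\lambda_2$, the curvature term in \eqref{jgen} equals $H\,\Ric(e_1,e_1)+O(\lambda_2)$, and $\la B,E\ra=H\,E(e_1,e_1)+O(\lambda_2)$. The tensor $\Ric-\frac23E=\frac53(\Ric-\frac15\scal\,g)$ is positive definite. Integrating \eqref{jgen} and using Lemmas \ref{alg} and \ref{lcs} gives
$$c\,\mu(M)\le|\cs|+C\int_M(1+\lambda_2)\le|\cs|+C\big(1+\mu(M)+|\cs|\big)^{1/3},$$
which bounds $\mu(M)$.
\end{proof}

\section{Spinors on the round sphere}

We view $\SM^3$ as the group of unit quaternions. In a left-invariant trivialization, a unit spinor $\Psi$ is a map $f:\SM^3\to\SM^3$, and its homotopy class is given by $\deg f$. The constant maps are Killing spinors with constant $\frac12$, and in general $df\,f^{-1}=A-\frac12\id$ (cf.\ \cite[Section 3]{ms}). For a generalized Killing spinor, with either sign of the trace, we define
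$$m:=\begin{cases}-\deg f&\hbox{if }\tr A>0,\\ \deg f+1&\hbox{if }\tr A<0.\end{cases}$$
Since $\sigma_2(2A)=3$, the Jacobian of $f$ equals $\frac18(\det 2A+\tr\,2A-4)$. After normalizing $H>0$, we therefore have in both cases
\be\label{deg}
\frac1{2\pi^2}\int_{\SM^3}(H+\det B)=4-8m .
\ee
The four families of \cite{ms} have $(m,H)=(0,3)$ or $(1,5)$.

\begin{ath}\label{sphere}
Every generalized Killing spinor on $\SM^3$ satisfies, with $H=2|\tr A|$,
\be\label{int}
\frac1{2\pi^2}\int_{\SM^3}\Big(H-\frac{15}H\Big)\le4m-2 .
\ee
Equality holds if and only if the spinor belongs to one of the four families of \cite{ms}. Moreover $m\ge0$, and $m=0$ if and only if it is a Killing spinor.
\end{ath}
\begin{proof}
Integrating \eqref{jsph} and using \eqref{deg} gives \eqref{int}. We have $H\ge3$, with equality only where $B=\id$, and $H-15/H$ is an increasing function of $H$ with value $-2$ at $H=3$. This proves the last assertion.

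The four families give equality. Conversely, equality in \eqref{int} forces $db=0$ and equality in \eqref{jsph}, so $B$ has constant eigenvalues. A solution on $\SM^3$ with at most two distinct eigenvalues belongs to the four families \cite[Theorem 4.10]{ms2}, and there is none with three distinct constant eigenvalues \cite{fm}.
\end{proof}

\begin{ere}
Suppose that $f$ has rank at most $2$ everywhere, so that $\deg f=0$. If $\tr A>0$, then $m=0$. Otherwise $m=1$ and $\lambda_3\equiv-1$. In that case $\lambda_1+\lambda_2=H+1$ and $\lambda_1\lambda_2=H+4$, so $H\ge5$ and equality holds in \eqref{int}. Theorem \ref{sphere} thus contains the result of \cite{ms} on spinors for which $\mathrm{Re}\,f$ is constant.
\end{ere}

\section{Local estimates}\label{sloc}

We return to a general metric with $\scal>0$. Geodesic balls are denoted by $D_r(x)$ or $D_r$. We always take $r\le r_0$, where $r_0\le 1$ is a small constant depending on $g$. We shall twice use the following elementary fact: if $0\le z_{n+1}\le C^{n+1}z_n^3$ and $z_0$ is small enough in terms of $C$, then $z_n\to0$.

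\begin{elem}
For every Lipschitz function $\eta:M\to[0,1]$ and every $k\in[-\infty,\infty)$,
\be\label{cac}
\int_{\{b>k\}}\eta^2|db|_T^2\le C\int_{\{b>k\}}\big(|d\eta|_T^2+\eta^2V\big).
\ee
If $k$ is finite and $\nu\{b>k,\ \eta\ne0\}\le\e_0$, then for every $\delta>0$,
\be\label{dg}
\nu\{b\ge k+\delta,\ \eta=1\}^{1/3}\le C\int_{\{b>k\}}\big((1+\delta^{-2})|d\eta|_T^2+\delta^{-2}\eta^2V\big).
\ee
\end{elem}
\begin{proof}
Multiply $\frac15|db|_T^2\le\Delta_Tb+CV$ by $\eta^2F(b)$, with $F\geq0$ non-decreasing, and integrate by parts. The term containing $F'$ has the favourable sign. Letting $F$ increase to the indicator function of $(k,\infty)$ gives \eqref{cac}. For \eqref{dg}, apply \eqref{sob} to $\eta\min(1,(b-k)_+/\delta)$.
\end{proof}

The next lemma, which is in the spirit of the Federer--Fleming deformation theorem, will rule out concentration along surfaces.

\begin{elem}\label{proj}
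Let $\omega_n$ be smooth, uniformly bounded, closed $2$-forms on the unit ball of $\RR^3$. Let $\gamma_n$ be smooth $1$-forms supported in the ball of radius $\frac12$, with $\|\gamma_n\|_{L^1}+\|d\gamma_n\|_{L^1}\le C$. Assume that the areas of the projections of $\mathrm{supp}\,\gamma_n$ to the three coordinate planes tend to $0$. Then $\int\gamma_n\wedge\omega_n\to0$.
\end{elem}
\begin{proof}
Let $\phi$ be a test function and set $F_n(y_2,y_3):=\int\phi\,\gamma_n(\partial_1)\,dy_1$. For $j=2,3$,
$$\partial_jF_n=\int\big(\partial_j\phi\,\gamma_n(\partial_1)-\partial_1\phi\,\gamma_n(\partial_j)-\phi\,d\gamma_n(\partial_1,\partial_j)\big)dy_1 .$$
So $\|F_n\|_{L^2}\le C\|dF_n\|_{L^1}$ is bounded. The area of the support of $F_n$ tends to $0$, whence $\int F_n\to0$. The same applies to the other components, so $\gamma_n\to0$ as distributions. Being bounded in $L^1$, the forms $d\gamma_n$ then tend weakly to $0$ as measures.

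By standard elliptic estimates, on the ball of radius $\frac34$ we can write $\omega_n=d\alpha_n$ with $\alpha_n$ bounded in $W^{1,4}$, hence precompact in $C^0$. Therefore $\int\gamma_n\wedge\omega_n=\int d\gamma_n\wedge\alpha_n\to0$.
\end{proof}

\begin{epr}\label{loc}
For every $\Lambda$ there is a constant $C(g,\Lambda)$ with the following property. If $\mu(D_r(x))\le\Lambda r^3$ and $\nu(D_r(x))\le\e_0$, then $H\le C(g,\Lambda)$ on $D_{r/64}(x)$.
\end{epr}
\begin{proof}
Recall that $|d\eta|_T^2\le\frac43H|d\eta|^2$. Applying \eqref{sob} and then \eqref{cac} to standard cut-off functions, and using Lemma \ref{alg}, we get
\be\label{scale}
\nu(D_{r/2})\le Cr^3,\qquad\int_{D_{r/4}}|db|_T^2\le Cr,\qquad\int_{D_{r/4}}|db|\le Cr^2 .
\ee

We claim that, uniformly over all frames and balls satisfying the hypotheses,
\be\label{ui}
r^{-3}\mu(\{b>k\}\cap D_{r/16})\to0\qquad\hbox{as }k\to\infty .
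\ee
Let $\eta$ be a smooth cut-off function equal to $1$ on $D_{r/16}$ and supported in $D_{r/8}$. Let $\chi:\RM\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put $\gamma_a:=\eta\,\chi(b-k)\beta_a$. Then
$$\sum_a\int\gamma_a\wedge\ast\xi_a=\int\eta\,\chi(b-k)H,$$
and the forms $\ast\xi_a$ are closed because the frame is divergence-free. By \eqref{dbeta} and Lemma \ref{alg},
$$|\gamma_a|\le H,\qquad|d\gamma_a|\le C\big(r^{-1}H+\sqrt H\,|db|_T+\sqrt{HV}\big).$$
So \eqref{scale} gives $\int|\gamma_a|\le Cr^3$ and $\int|d\gamma_a|\le Cr^2$.

Next, let $\tilde\eta$ be a cut-off function equal to $1$ on $D_{r/8}$ and supported in $D_{r/4}$. For $k\geq 2$, the function $\psi:=\tilde\eta\,b_+/(k-1)$ is at least $1$ on the support of $\gamma_a$. By \eqref{scale} and $b_+\le H$, it satisfies $\int|d\psi|\le Cr^2/k$. In normal coordinates, $\psi$ has variation at least $1$ along every line meeting the support of $\gamma_a$. The coordinate projections of this support thus have area at most $Cr^2/k$. If \eqref{ui} failed along some sequence, we could dilate the coordinates by $1/r$ and apply Lemma \ref{proj} to $r^{-1}\gamma_a$ and $r^{-2}\ast\xi_a$, reaching a contradiction. This proves the claim.

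Now \eqref{dg} with $\delta=k\geq1$ gives
$$\nu(\{b>2k\}\cap D_{r/32})^{1/3}\le Cr^{-2}\mu(\{b>k\}\cap D_{r/16})+Ck^{-2}r^3 .$$
Consider the radii $r_n:=(1+2^{-n})r/64$ and the numbers
$$z_n:=r^{-3}\nu\big(\{b>2k+1-2^{-n}\}\cap D_{r_n}\big).$$
By \eqref{ui}, $z_0$ is as small as we wish for some $k=k(g,\Lambda)$. By \eqref{dg} and $H\le CV$ we have $z_{n+1}\le C2^{12n}z_n^3$. Hence $z_n\to0$, and $b\le2k+1$ on $D_{r/64}$.
\end{proof}

We shall rescale several times, as follows. Given points $x_n$ and radii $r_n\to0$, we use normal coordinates at $x_n$ dilated by $1/r_n$, in which $r_n^{-2}g$ converges smoothly to the Euclidean metric. The endomorphisms $B_n$ are not rescaled. Suppose that $x_n\to p$ and that $B_n$ converges smoothly on compact subsets of a simply connected open set. In these coordinates the right-hand side of \eqref{cod} acquires a factor $r_n$. So the limit is a Hessian $\nabla^2u$, with
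\be\label{s2}
\sigma_2(\nabla^2u)=s(p),\qquad\Delta u>0 .
\ee
The Evans--Krylov estimate \cite[Section 17.4]{gt} for the concave operator $\sqrt{\sigma_2}$, applied on large balls, gives the following Liouville property: {\it a smooth solution of \eqref{s2} on $\RR^3$ with bounded Hessian has constant Hessian.}

\begin{elem}\label{high}
If $H\le C_0$ on $D_r(x)$, then $r^l|\nabla^lB|\le C(g,C_0,l)$ at $x$ for every $l$.
\end{elem}
\begin{proof}
The system \eqref{sys} is uniformly elliptic on $D_r(x)$, and its coefficients are smooth functions of the $1$-jet of $\xi$. By the Schauder estimates it is enough to bound $r|\nabla B|$ on $D_{r/2}(x)$. Suppose that this fails along a sequence. Choose $x_n$ maximizing the product of $|\nabla B_n|$ with the distance to the boundary of the ball, and rescale with $r_n:=|\nabla B_n|(x_n)^{-1}\to0$. In the new coordinates $|\nabla B_n|$ equals $1$ at the origin, and is at most $2$ on balls exhausting $\RR^3$. The Schauder estimates for $r_n^{-1}(\iota\circ\xi_n-\iota\circ\xi_n(x_n))$ show that a subsequence of $B_n$ converges smoothly. The limit is a bounded non-constant Hessian satisfying \eqref{s2}, contrary to the Liouville property.
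\end{proof}

\section{Compactness}\label{scomp}

We can now prove the main result.

\begin{ath}\label{main}
Let $(M,g)$ be a closed connected spin $3$-manifold with positive scalar curvature. Fix a homotopy class of unit spinors and a number $\Lambda_0$. The generalized Killing spinors in this class with $\int_M|\tr A|\le\Lambda_0$ form a compact set in the $C^\infty$ topology.
\end{ath}
\begin{proof}
Consider a sequence of such spinors, with associated frames $\xi_n$. We pass to subsequences freely, and may assume $H_n>0$. By Lemma \ref{lcs}, $\nu_n(M)\le C$. By Lemma \ref{high} it suffices to bound $H_n$, so we suppose that $\max H_n\to\infty$.

The measures $\nu_n$ converge weakly. Let $Z$ be the finite set of atoms of mass at least $\e_0/2$ of the limit. Each point outside $Z$ is the centre of a fixed ball to which Proposition \ref{loc} applies for large $n$. So $\xi_n$ converges smoothly on compact subsets of $M\setminus Z$. We denote the limiting quantities by $H_\infty$, $b_\infty$, $V_\infty$.

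\medskip
{\it Step 1. The limit $b_\infty$ is bounded above by some constant $k_0$.}
Set $y(k):=\int_{\{b_\infty\ge k\}}V_\infty$. By Fatou's lemma $V_\infty$ is integrable, so $y(k)\to0$ as $k\to\infty$. For $K>0$, let $\eta_n:=\min(1,(2-b_n/K)_+)$. By \eqref{cac} applied to the constant function $1$, we have $\int|d\eta_n|_T^2\le CK^{-2}$. Since $V_n$ is bounded on $\{b_n<2K\}$,
$$\limsup_n\nu_n\{b_n>k,\ \eta_n\ne0\}\le y(k).$$
If $y(k)<\e_0$ we can thus apply \eqref{dg}. Letting first $n\to\infty$ and then $K\to\infty$, we find $y(k+2\delta)^{1/3}\le C\delta^{-2}y(k)$. Iterating this with $\delta=2^{-j}$, starting from a large $k$, shows that $y(k_0)=0$ for some $k_0$.

\medskip
{\it Step 2. Choice of a scale.}
Let $\varrho$ be the distance to a point of $Z$. Pair the equation $\dive T_n=0$ with the vector field $\eta\varrho\nabla\varrho$, where $\eta$ is a cut-off function equal to $1$ on $D_r$ and supported in $D_{2r}$. Since $T_n>0$ and $\tr\,T_n=2H_n$, this gives $\mu_n(D_r)\le C\mu_n(D_{2r}\setminus D_r)$. By Step 1, the upper limit of the right-hand side is $O(r^3)$. Therefore $H_n\to H_\infty$ in $L^1(M)$.

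Put $\Lambda:=e^{k_0+3}$, and let $\Theta_n(r)$ be the maximum over $x\in M$ of the mean value of $H_n$ on $D_r(x)$. As $r\to0$, $\Theta_n(r)$ tends to $\max H_n$. On the other hand, for each $r_1>0$ we have $\Theta_n<\Lambda$ on $[r_1,r_0]$ when $n$ is large. So there are $r_n\to0$ with
$$\Theta_n(r_n)=\Lambda,\qquad\Theta_n\le\Lambda\ \hbox{ on }[r_n,r_0].$$
Let $x_n$ realize $\Theta_n(r_n)$. Then $x_n\to p$ for some $p\in Z$.

By Proposition \ref{loc}, there is $C_1$ such that $H_n(x)\le C_1$ unless $\nu_n(D_{r_n}(x))>\e_0$. A maximal disjoint family of such balls has a bounded number of elements. Hence
\be\label{bad}
H_n\le C_1\ \hbox{ outside a union $U_n$ of boundedly many balls of radius }2r_n .
\ee

\medskip
{\it Step 3. There is a fixed ball $D$ centred at $p$ such that}
\be\label{cap}
\vol(\{b_n\ge k_0+2\}\cap D)\le Cr_n^3 .
\ee
Let $\varrho$ be the distance to $p$. Near $p$ we have $\Delta_T\varrho^2\ge2H_n$. By Proposition \ref{jac} and \eqref{bad}, there is thus a constant $C_2$ such that $\tilde b_n:=b_n+C_2\varrho^2$ satisfies $\Delta_T\tilde b_n\ge0$ near $p$, outside $U_n$. Choose $D$ so small that $C_2\varrho^2\le\frac12$ on $D$ and $\bar D\cap Z=\{p\}$. By Step 1, the function $w_n:=(\tilde b_n-k_0-1)_+$ vanishes near $\partial D$ for large $n$. With $\eta_n:=\min(1,\mathrm{dist}(\cdot,U_n)/r_n)$, integration by parts gives
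$$\int_D|d(\eta_nw_n)|_T^2\le\int_Dw_n^2|d\eta_n|_T^2\le Cr_n .$$
Outside $U_n$ the tensors $T_n$ are uniformly positive. The usual Sobolev inequality therefore yields $\int_D(\eta_nw_n)^6\le Cr_n^3$. Since $\vol\{\eta_n<1\}\le Cr_n^3$, this proves \eqref{cap}.

\medskip
{\it Step 4. The blow-up limit is smooth.}
Rescale at $x_n$ by $r_n$, and put $s_0:=s(p)$. By Step 2, $B_n$ is bounded in $L^1_{\mathrm{loc}}(\RR^3)$. The centres of the balls in \eqref{bad} either converge or go to infinity. By Lemma \ref{high}, there is thus $R_0$ such that $B_n$ converges smoothly on compact subsets of $\{|y|>R_0\}$ to a bounded Hessian $\nabla^2u$ satisfying \eqref{s2}.

Fix $R>R_0$. Let $\Omega:=\{|y|<R\}$, with outward unit normal $N$. By Caffarelli, Nirenberg and Spruck \cite{cns}, the Dirichlet problem for \eqref{s2} on a ball, with smooth boundary values, has a solution which is smooth up to the boundary. Let $\tilde u$ be the solution with $\tilde u=u$ on $\partial\Omega$, and write $\tilde B:=\nabla^2\tilde u$ and $\tilde T:=(\Delta\tilde u)\id-\tilde B>0$. We will show that
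\be\label{l1}
B_n\to\tilde B\quad\hbox{in }L^1(\Omega).
\ee

We first compare two fluxes. In the original metric, let $D_n:=D_{Rr_n}(x_n)$ and $X:=\varrho\nabla\varrho$, where $\varrho$ is now the distance to $x_n$. On $D_n$ we have $\nabla X=\id+O(r_n^2)$, $\tr W_n=0$ and $|\dive W_n|\le CH_n$. Moreover, by Lemma \ref{alg},
$$\int_{D_n}|W_n|\le C\big(\mu_n(D_n)\nu_n(M)\big)^{1/2}=O(r_n^{3/2}).$$
The divergence theorem for $W_nX$ then gives
$$Rr_n\int_{\partial D_n}W_n(N,N)=O(r_n^4+r_n^{7/2})=o(r_n^3).$$
So the mean value of $W_n(N,N)$ on $\partial D_n$ tends to $0$. As $\tr E=s$, it follows that $(\cof\nabla^2u)(N,N)$ has mean value $s_0/3$ on $\partial\Omega$. The same is true of $(\cof\tilde B)(N,N)$, because $\cof\tilde B$ is divergence-free with trace $s_0$.

These two functions are the determinants of the restrictions of $\nabla^2u$ and $\tilde B$ to $\mathrm T\partial\Omega$. Put $w:=N(u-\tilde u)$. Since $u=\tilde u$ on $\partial\Omega$, the two restrictions differ by $(w/R)\id$. The restriction of $\tilde B$ has trace $\tilde T(N,N)$. The equality of the mean values therefore reads
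\be\label{flux}
\int_{\partial\Omega}\tilde T(N,N)\,w=-\frac1R\int_{\partial\Omega}w^2\le0 .
\ee

Next, we express $B_n$ in orthonormal frames of $r_n^{-2}g$ converging to the standard one. We have $\la\tilde T,B_n\ra=\la T_n,\nabla^2\tilde u\ra$. The tensors $T_n$ are divergence-free and bounded in $L^1(\Omega)$, so
$$\lim_n\int_\Omega\la\tilde T,B_n\ra=\int_{\partial\Omega}\big((\Delta u)\id-\nabla^2u\big)(N,\nabla\tilde u)=\int_{\partial\Omega}\tilde T(N,\nabla u).$$
For the second equality, extend $u$ smoothly from a neighbourhood of $\partial\Omega$ to $\Omega$; both sides then equal $\int_\Omega\la\tilde T,\nabla^2u\ra$. Subtracting $\int_\Omega\la\tilde T,\tilde B\ra=\int_{\partial\Omega}\tilde T(N,\nabla\tilde u)$ and using \eqref{flux}, we get
\be\label{gar}
\lim_n\int_\Omega\la\tilde T,B_n-\tilde B\ra=\int_{\partial\Omega}\tilde T(N,N)\,w\le0 .
\ee

Now $\sigma_2$ is a quadratic form of signature $(1,5)$ on symmetric matrices. Both $\tilde B$ and $B_n':=\sqrt{s_0/s}\,B_n$ lie on the same sheet of the hyperboloid $\{\sigma_2=s_0\}$. Thus $\la\tilde T,B'_n-\tilde B\ra=2s_0(\cosh\ell-1)$, where $\ell$ is the hyperbolic distance between them. Since $\tilde B$ is bounded, this implies
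$$\la\tilde T,B_n'-\tilde B\ra\ge c\min\big(|B_n'-\tilde B|,|B_n'-\tilde B|^2\big).$$
As $B_n'-B_n\to0$ in $L^1(\Omega)$, \eqref{gar} proves \eqref{l1}.

\medskip
{\it Step 5. Conclusion.}
Since $R$ was arbitrary, $B_n$ converges in $L^1_{\mathrm{loc}}(\RR^3)$ to a smooth Hessian satisfying \eqref{s2}. It is bounded, because it agrees with $\nabla^2u$ for $|y|>R_0$. By the Liouville property it is constant, and by the choice of $x_n$ its trace is $\Lambda=e^{k_0+3}$. Hence, for every $R$,
$$r_n^{-3}\,\vol\big(\{b_n\ge k_0+2\}\cap D_{Rr_n}(x_n)\big)\to\tfrac43\pi R^3 .$$
For large $R$ this contradicts \eqref{cap}.
\end{proof}

\begin{ecor}\label{finite}
Let $(M,g)$ be a closed connected spin $3$-manifold with $\Ric>\frac15\scal\,g$. The unit generalized Killing spinors in any homotopy class form a compact space with finitely many connected components. On each component, $\int_M\tr A$ is constant.
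\end{ecor}
\begin{proof}
Taking the trace shows that $\scal>0$. Compactness follows from Corollary \ref{pinch}, applied to both orientations, and Theorem \ref{main}.

Frames near a solution $\xi$ are obtained by rotating it by a small vector field $v$, which we take in a Sobolev space of high order $l+1$. For every such frame, \eqref{frame} defines an endomorphism $B_v$. The solutions are the zeros of
$$v\mapsto\big(B_v-B_v^t,\ \sigma_2(B_v)-s\big),$$
a real-analytic map into the Sobolev space of order $l$. Its zeros are smooth by \eqref{sys}, and on them the Sobolev and $C^\infty$ topologies agree. The first variation of $B$ is $X\mapsto\nabla_Xv+v\times BX$. So the linearized map has principal symbol $v\mapsto(\zeta\wedge v,\la T\zeta,v\ra)$, which is injective, as observed in \cite{fm}. It thus has finite-dimensional kernel and closed range.

By Lyapunov--Schmidt reduction, the space of solutions is locally a finite-dimensional real-analytic set. Such sets are locally connected by piecewise analytic arcs \cite{lo}, so compactness leaves only finitely many components. Along an arc of solutions, the derivative of $\tr B$ is $\dive v$, since $B$ is symmetric. This proves the last claim.
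\end{proof}

\begin{exe}
Theorem \ref{main} fails for $\scal=0$. On a flat torus, rotating a parallel frame about $\partial_x$ through an arbitrary periodic angle $\phi(x)$ gives a solution, with $|H|=|\phi'|$ (cf.\ \cite{fm}).

The bound on $\int|\tr A|$ cannot be omitted either. On $\SM^2\times\SM^1$ with the metric $dr^2+\sin^2r\,d\phi^2+dt^2$ and $t\in\RM/2\pi\mathbb Z$, let $(e_r,e_\phi,e_t)$ be the normalized coordinate frame. For an even integer $k$, put
\begin{gather*}
\vartheta:=\arg\big(\cos r+i\sqrt{1+k^2}\sin r\big)-\arctan(k\sin r),\qquad\xi_1:=\cos\vartheta\,e_t+\sin\vartheta\,e_\phi,\\
\xi_2+i\xi_3:=e^{i(\phi+kt)}\big(e_r+i\cos\vartheta\,e_\phi-i\sin\vartheta\,e_t\big).
\end{gather*}
These frames extend smoothly over $r=0$ and $r=\pi$. They are divergence-free because $\cos\vartheta-k\sin r\sin\vartheta=\cos r$. They are all homotopic, since an even number of turns is contractible in $\mathrm{SO}(3)$, and yet $|B|\ge|k|$.
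\end{exe}

Finally, we translate our results into the language of Lagrangian submanifolds. By \cite[Section 4]{ms}, a map $f:\SM^3\to\SM^3$ represents a generalized Killing spinor if and only if the graph of $x\mapsto f(x)^{-1}$ is Lagrangian in the nearly K\"ahler manifold $S^3\times S^3$. We normalize the latter to have scalar curvature $30$.

\begin{ecor}\label{lag}
The Lagrangian graphs of given degree in $S^3\times S^3$ form a compact space with finitely many connected components. Every Lagrangian graph $\Gamma$ satisfies
$$8(m+1)\le27\,\frac{\vol(\Gamma)}{\vol(\SM^3)}\le8(3m+1).$$
Below any given bound, the volumes of Lagrangian graphs take only finitely many values.
\end{ecor}
\begin{proof}
The first assertion is Corollary \ref{finite}. The formula for the nearly K\"ahler metric in \cite[Section 4]{ms} shows that the metric induced on $\Gamma$ is $\frac49(\id+L+L^2)$, where $L=A-\frac12\id$. This equals $\frac19(3\,\id+B^2)$. By Lemma \ref{alg} and \eqref{deg},
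$$27\,\vol(\Gamma)=\int_{\SM^3}V=\int_{\SM^3}(4H-4+8m).$$
Since $H\ge3$, \eqref{int} shows that the mean value of $H$ lies between $3$ and $4m+3$. This gives the two bounds. A volume bound leaves finitely many values of $m$, hence of the degree. By Corollary \ref{finite}, each degree contributes only finitely many volumes.
\end{proof}

\end{document}
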